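\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\eps}{\varepsilon}

\title{Sharp partition regularity for nice recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chapman, and independently Farhangi and Rodr\'iguez Mart\'in, proved that sets of nice recurrence are partition regular. We find the optimal quantitative form of this theorem. If each of $r$ sets fails to be a set of nice recurrence by $\eps$, then their union fails by at least
\[
\exp\bigl(-(\pi^{-2}+o(1))\,r\log r\,\log^2(1/\eps)\bigr)\qquad(r\to\infty,\ \eps\to0).
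\]
This is best possible, including the constant $\pi^{-2}$, and the order of the exponent is correct uniformly for all $r\ge2$. The same law holds for Schrijver numbers of strong products of graphs. We also show that partition regularity fails for $s$-nice recurrence for every $s>2$, where we find the exact loss in the exponent, and that it fails for nice multiple recurrence along linearly independent polynomials.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{system} $(X,\mu,T)$ is a probability space with a measure preserving map. Define the \emph{defect} of $R\subseteq\N$ by
\[
\eta(R)=\sup_{(X,\mu,T),\,A}\ \inf_{n\in R}\ \bigl(\mu(A)^2-\mu(A\cap T^{-n}A)\bigr),
\]
where $A$ ranges over measurable sets and $\eta(\emptyset)=\infty$. Then $R$ is a \emph{set of nice recurrence} in the sense of Bergelson \cite{Ber} exactly when $\eta(R)=0$. Put
\[
\Delta_r(\eps)=\inf\bigl\{\eta(R_1\cup\dots\cup R_r):\ \eta(R_i)\ge\eps\text{ for all }i\bigr\}.
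\]
This is the largest threshold such that every $r$-colouring of a set of defect less than $\Delta_r(\eps)$ has a colour class of defect less than $\eps$. Passing to a subset cannot improve any of the recurrence properties in this paper, so we do not distinguish covers from partitions.

\subsection*{Previous results}
Answering a question of Bergelson, Chapman \cite{Cha} proved that every finite colouring of a set of nice recurrence has a colour class of nice recurrence. Farhangi and Rodr\'iguez Mart\'in \cite{FR} proved this independently, for all countably infinite groups. They also showed that nice recurrence is equivalent to the nice van der Corput property.

Both proofs substitute correlation sequences into a polynomial with nonnegative coefficients, and both give $\Delta_r(\eps)>0$. Neither paper states a rate. Their polynomials give a bound for $\Delta_2(\eps)$ that is at least exponentially small in $1/\eps$, and more colours are handled by iteration.

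Such polynomials also occur in graph theory. Narang and Tang \cite{NT} build ``robust OR polynomials'' from rational approximations to the sign function and use them to prove quasi-polynomial upper bounds for Schrijver numbers of graph products. Related constructions appear in \cite{BRS} and \cite{Bal}. For lower bounds on the degree in the related problem of sign-representing an intersection of halfspaces, see \cite{She}.

\subsection*{New results}
Logarithms are natural. For $r\ge2$ put
\[
\lambda_r=\Bigl\lceil\frac{2+\log 3r}{\pi^2}\Bigr\rceil,\qquad
c_r=\max_{2\le m\le r}(r-m+1)\log m .
\]
Taking $m=\lfloor r/2\rfloor+1$ gives $c_r\ge\frac14r\log r$. Taking $m=\lceil r/\log r\rceil$ shows that $c_r\sim r\log r$ as $r\to\infty$.

\begin{theorem}\label{main}
Let $r\ge2$, $0<\eps\le1/10$ and $L=\log(1/\eps)$. Then
\[
\frac{c_r}{\pi^2}\,(L-\log6)^2\ \le\ \log\frac1{\Delta_r(\eps)}\ \le\ r\lambda_r\,(L+5)^2 .
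\]
Hence $\log(1/\Delta_r(\eps))\asymp r\log r\,\log^2(1/\eps)$ with absolute implied constants, and
\[
\log\frac1{\Delta_r(\eps)}=\Bigl(\frac1{\pi^2}+o(1)\Bigr)\,r\log r\,\log^2\frac1\eps
\]
as $r\to\infty$ and $\eps\to0$ at arbitrary relative rates.
\end{theorem}

The right-hand inequality contains Chapman's theorem. In view of \cite{NT}, we do not claim its quasi-polynomial order of magnitude as a new feature of the polynomial method. What is new is the optimal leading constant, together with the left-hand inequality. The latter is proved by constructing sets of integers, so it limits every method. In particular, no polynomial bound holds even for two colours. For fixed $r$ we determine the exponent only up to an absolute constant factor.

The same proof shows that a quasi-polynomial loss is unavoidable for Schrijver numbers. The \emph{Schrijver number} $\vartheta'(G)$ of a finite graph is the infimum of the $k>1$ for which the vertices can be assigned unit vectors so that distinct nonadjacent vertices have inner product at most $-1/(k-1)$. It is the vector chromatic number of the complement of $G$.

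\begin{corollary}\label{graphs}
Let $S_r(k)$ be the supremum of $\vartheta'(G_1\boxtimes\dots\boxtimes G_r)$ over graphs with $\vartheta'(G_i)\le k$, where $\boxtimes$ is the strong product. For $r\ge2$ and $k\ge4$,
\[
\frac{c_r}{\pi^2}\log^2\frac{k-1}2\ \le\ \log S_r(k)\ \le\ r\lambda_r(\log k+5)^2 .
\]
\end{corollary}

We then settle two natural extensions of Chapman's theorem. For $s\ge2$, call $R$ \emph{$s$-nice} if $\sup_{n\in R}\mu(A\cap T^{-n}A)\ge\mu(A)^s$ for every system and every $A$. Forrest \cite[Proposition 2.3]{For} used product systems to show that every $2$-colouring of a $2$-nice set has a $3$-nice class. Chapman's theorem improves $3$ to $2$. Farhangi \cite{Far} recently showed that different values of $s$ give different families. We prove that the product argument can be improved only at $s=2$.

\begin{theorem}\label{snice}
Let $s>2$ and $r\ge2$. Every $r$-colouring of an $s$-nice set has an $(r(s-1)+1)$-nice colour class. For every $2\le t<r(s-1)+1$, some $s$-nice set is a union of $r$ sets none of which is $t$-nice. In particular, among all $s\ge2$, the $s$-nice sets are partition regular only for $s=2$.
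\end{theorem}

Thus the best exponent for a colour class equals $2$ at $s=2$, but tends to $r+1$ as $s\downarrow2$.

Next let $\mathbf p=(p_1,\dots,p_k)$ be linearly independent polynomials in $\Z[n]$ with zero constant terms. Call $R$ \emph{$\mathbf p$-nice} if, for every invertible system and every $A$,
\[
\sup_{n\in R}\mu\bigl(A\cap T^{-p_1(n)}A\cap\dots\cap T^{-p_k(n)}A\bigr)\ge\mu(A)^{k+1}.
\]
Frantzikinakis and Kra \cite{FK} proved that $\N$ is $\mathbf p$-nice.

\begin{theorem}\label{multi}
For every such $\mathbf p$ with $k\ge2$, some $\mathbf p$-nice set is a union of two sets that are not $\mathbf p$-nice.
\end{theorem}

Call a real polynomial \emph{positive} if all its coefficients are nonnegative. Write $\zero=(0,\dots,0)$, $\one=(1,\dots,1)$ and
\[
K_r(\eps)=\{u\in[-1,1]^r:\ \min\nolimits_iu_i\le-\eps\}.
\]
We write $\|x\|$ for the distance from $x\in\T=\mathbb R/\Z$ to $0$. Sections \ref{s:up} and \ref{s:low} study positive polynomials that are negative on $K_r(\eps)$. Section \ref{s:sets} transfers the results to sets of integers. Sections \ref{s:snice} and \ref{s:multi} prove Theorems \ref{snice} and \ref{multi}.

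\section{An efficient positive polynomial}\label{s:up}

We use a product of Newman's type \cite{New}. The variables are combined by clearing denominators in a sum of rational functions, as in \cite{BRS}.

\begin{proposition}\label{upper}
Let $r\ge2$, $0<\eps<1$ and $L=\log(1/\eps)$. There is a positive polynomial $P$ with $P\le-1$ on $K_r(\eps)$ and $\log P(\one)\le r\lambda_r(L+5)^2-2$.
\end{proposition}

\begin{proof}
Put $\lambda=\lambda_r$, $h=1/\lambda$ and $n=\lfloor\lambda L\rfloor+1$, so that $nh>L$. Define
\[
Q(u)=(1+u)^\lambda\,(1+e^{nh}u)^\lambda\prod_{j=0}^n(1+e^{jh}u).
\]
We claim that
\begin{equation}\label{newman}
Q(s)^2\ge3r\,Q(-s)^2\qquad(\eps\le s\le1).
\end{equation}
For $y\neq0$ let
\[
\psi(y)=\log\coth\frac{|y|}2=2\sum_{l\ge1\text{ odd}}\frac{e^{-l|y|}}l .
\]
On $(0,\infty)$ this function is decreasing and convex, and
\[
-\psi'(y)=\frac1{\sinh y}\le\frac1y,\qquad \int_y^\infty\psi\le\psi(y),\qquad\int_0^\infty\psi=\frac{\pi^2}4 .
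\]
In particular $\sum_{j\ge1}\psi(y+jh)\le\lambda\psi(y)$ for $y>0$.

Write $s=e^{-x}$. We may assume $x\notin h\Z$, since otherwise $Q(-s)=0$. Then
\begin{align*}
\log\frac{Q(s)}{|Q(-s)|}&=\lambda\psi(x)+\lambda\psi(nh-x)+\sum_{j=0}^n\psi(x-jh)\\
&\ge\sum_{j\in\Z}\psi(x-jh)\ \ge\ 2\sum_{j\ge0}\psi\bigl((j+\tfrac12)h\bigr).
\end{align*}
The last step pairs the grid points on the two sides of $x$ and uses convexity. The trapezoid rule overestimates the integral of a convex function, so the last expression is at least
\[
\frac2h\int_{h/2}^\infty\psi+\psi(h/2)
=\frac{\pi^2\lambda}2-\frac2h\int_0^{h/2}\bigl(\psi(y)-\psi(h/2)\bigr)\,dy
\ge\frac{\pi^2\lambda}2-1 .
\]
Here we used $\psi(y)-\psi(h/2)\le\log\frac h{2y}$. Since $\pi^2\lambda-2\ge\log3r$, this proves \eqref{newman}.

Let $D=1+3rQ^2$. This is a positive polynomial, and $D\ge1$ on $\mathbb R$. For $s\in[\eps,1]$ we have $D(-s)\le1+Q(s)^2\le2Q(s)^2$, and so $D(s)/D(-s)\ge3r/2\ge r+1$. Define
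\[
P(u)=\sum_{i=1}^r\bigl(D(u_i)-D(-u_i)\bigr)\prod_{j\ne i}D(u_j)
=\Bigl(r-\sum_{i=1}^r\frac{D(-u_i)}{D(u_i)}\Bigr)\prod_{j=1}^rD(u_j).
\]
The first expression shows that $P$ is positive. The second shows that $P\le-1$ on $K_r(\eps)$.

Finally, $n\le\lambda(L+1)$ and $n+1\le\lambda(L+2)$, so
\[
2\log Q(1)\le2(n+1+2\lambda)\log2+2n+\frac{n(n+1)}\lambda\le\lambda(L^2+7L+10).
\]
Also $P(\one)\le rD(1)^r\le(8rQ(1)^2)^r$ and $\log8r\le10\lambda$. Therefore
\[
\log P(\one)\le r\lambda(L^2+7L+20)\le r\lambda(L+5)^2-2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the right-hand inequality in Theorem \ref{main}]
Suppose that $\eta(R_i)\ge\eps$ for each $i$. Choose systems and sets $A_i$ such that
\[
\varphi_i(n)=4\bigl(\mu_i(A_i\cap T_i^{-|n|}A_i)-\mu_i(A_i)^2\bigr)
\]
is at most $-\eps$ on $R_i$. Each $\varphi_i$ is a positive definite function $\Z\to[-1,1]$. By the Schur product theorem, $\varphi=P(\varphi_1,\dots,\varphi_r)$ is positive definite. It is at most $-1$ on $R=\bigcup R_i$, which we may assume nonempty. Hence $1\le\varphi(0)\le P(\one)$.

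Let $(Y_n)$ be the centred stationary Gaussian process with covariance $\varphi/\varphi(0)$, let $T$ be the shift, and let $A=\{Y_0>0\}$. Then $\mu(A)=1/2$, and for $n\in R$,
\[
\mu(A\cap T^{-n}A)=\frac14+\frac1{2\pi}\arcsin\frac{\varphi(n)}{\varphi(0)}\le\frac14-\frac1{2\pi P(\one)} .
\]
Since $\log2\pi<2$, we get $\log(1/\eta(R))\le r\lambda_r(L+5)^2$.
\end{proof}

This argument works equally well for actions of any countable group.

\section{A matching bound for all positive polynomials}\label{s:low}

The first step shows that cancellation on the negative axis forces growth on the positive axis.

\begin{lemma}\label{green}
Let $g$ be a positive polynomial in one variable with $g(0)>0$. Then
\[
\int_0^\infty x\,\log\frac{g(e^{-x})}{|g(-e^{-x})|}\,dx\ \le\ \frac{\pi^2}2\log\frac{g(1)}{g(0)},
\]
and the integrand is nonnegative.
\end{lemma}

\begin{proof}
Nonnegativity follows from $|g(z)|\le g(|z|)$. For $\tau>0$ put
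\[
U(x,\theta)=\frac12\log\frac{|g(e^{-x+i\theta})|^2+\tau}{g(0)^2+\tau},\qquad
J(x)=\int_{-\pi}^\pi U(x,\theta)\,(\pi-|\theta|)\,d\theta .
\]
The function $U$ is smooth, subharmonic and $2\pi$-periodic in $\theta$. It decays exponentially as $x\to\infty$, and so do its derivatives. Using $U_{xx}\ge-U_{\theta\theta}$ and integrating by parts,
\[
J''(x)\ge-\int_{-\pi}^\pi U_{\theta\theta}(x,\theta)\,(\pi-|\theta|)\,d\theta=2\bigl(U(x,0)-U(x,\pi)\bigr).
\]
Since $U(0,\theta)\le\log(g(1)/g(0))$, it follows that
\[
2\int_0^\infty x\bigl(U(x,0)-U(x,\pi)\bigr)\,dx\le\int_0^\infty xJ''(x)\,dx=J(0)\le\pi^2\log\frac{g(1)}{g(0)} .
\]
The integrand on the left is nonnegative. Let $\tau\downarrow0$ and apply Fatou's lemma.
\end{proof}

\begin{proposition}\label{lower}
Let $r\ge2$, $0<\eps<1$ and $L=\log(1/\eps)$. If $P$ is a positive polynomial with $P(\zero)>0$ and $P\le0$ on $K_r(\eps)$, then
\[
\log\frac{P(\one)}{P(\zero)}\ge\frac{c_r}{\pi^2}L^2 .
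\]
\end{proposition}

\begin{proof}
Averaging over permutations of the variables, we may assume that $P$ is symmetric. Fix $2\le m\le r$, and let $t\in[\eps,1]^m$ and $y\in[0,1]^{r-m}$. Since $P$ is positive,
\[
\sum_{\sigma\in\{\pm1\}^m}P(\sigma_1t_1,\dots,\sigma_mt_m,y)\ge0 .
\]
Every term other than $P(t,y)$ is a value on $K_r(\eps)$, and so is nonpositive. Keeping only the terms with at most one minus sign gives
\begin{equation}\label{signs}
\sum_{i=1}^m|P(t_1,\dots,-t_i,\dots,t_m,y)|\le P(t,y).
\end{equation}

Now let $t_i=e^{-x_i}$, where $x_1,\dots,x_m$ are independent with density $2x/L^2$ on $[0,L]$. By \eqref{signs} and symmetry, the ratio $|P(-t_1,t_2,\dots,t_m,y)|/P(t,y)$ has expectation at most $1/m$. Jensen's inequality gives
\[
\E\log\frac{P(t_1,t_2,\dots,t_m,y)}{|P(-t_1,t_2,\dots,t_m,y)|}\ge\log m .
\]
Condition on $t_2,\dots,t_m$ and apply Lemma \ref{green} to $g(z)=P(z,t_2,\dots,t_m,y)$. We obtain
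\begin{equation}\label{step}
\E\log P(1,t_2,\dots,t_m,y)-\E\log P(0,t_2,\dots,t_m,y)\ge\frac{L^2}{\pi^2}\log m .
\end{equation}

For $0\le j\le r-m+1$, let $\Phi(j)$ be the expectation of $\log P$ at the point whose coordinates are $t_2,\dots,t_m$, together with $j$ ones and $r-m+1-j$ zeros. By symmetry and \eqref{step}, each difference $\Phi(j+1)-\Phi(j)$ is at least $\pi^{-2}L^2\log m$. Also $\log P(\zero)\le\Phi(j)\le\log P(\one)$. Sum the $r-m+1$ differences and maximise over $m$.
\end{proof}

\section{Sets of integers that force a positive polynomial}\label{s:sets}

We now construct sets for which every witness to poor recurrence produces a positive polynomial. The use of Hamming-type graphs to build examples in recurrence goes back to K\v r\'i\v z \cite{Kri} and Forrest \cite{For}; see also \cite{Far}. For an integer $q\ge2$ and $y\in\mathbb C^r$ write
\[
u(y)=\Bigl(\frac{qy_1-1}{q-1},\dots,\frac{qy_r-1}{q-1}\Bigr).
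\]

\begin{lemma}\label{sets}
Let $q,r\ge2$ and $0<a<b<1$. There are nonempty sets $R_1,\dots,R_r\subseteq\N$, with union $R$, having the following properties.
\begin{enumerate}
\item[(i)] For each $i$ there are a system and a set $A$ of measure $1/q$ with $\mu(A\cap T^{-n}A)\le b/q$ for all $n\in R_i$.
\item[(ii)] Let $A$ be a set of measure $\alpha$ in any system, and let $\beta>\sup_{n\in R}\mu(A\cap T^{-n}A)$. Then there is a positive polynomial $P$ with $P(\zero)\ge\alpha^2$, $P(\one)=\alpha$, and
\[
0\le P(u(y))\le\beta\qquad\text{for all }y\in[0,1]^r\text{ with }\min\nolimits_iy_i\le a .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_m=(\Z/q\Z)^{r\times m}$. For $v,w\in V_m$, let $\operatorname{ag}_i(v,w)$ be the proportion of $j\in\{1,\dots,m\}$ with $v_{ij}=w_{ij}$. Put $c=(a+b)/2$, and choose a multiple $B$ of $q$ so large that $c/q+1/(B-1)\le b/q$. Fix a bijection $\ell$ from the disjoint union of all the $V_m$ to $\N$, and put $N(v)=B^{\ell(v)}$. Define
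\[
R_i=\bigl\{|N(v)-N(w)|:\ m\ge1,\ v,w\in V_m,\ \operatorname{ag}_i(v,w)\le c\bigr\}.
\]
These are positive integers because $c<1$.

(i) Fix $i$. For $v\in V_m$, let $g_v\colon[0,1)\to\{0,\frac1q,\dots,\frac{q-1}q\}$ equal $v_{ij}/q$ on $[\frac{j-1}m,\frac jm)$. Put $\theta=\sum_vg_v/N(v)$, the sum being over all $v$ in all $V_m$. Since $q\mid B$,
\[
N(v)\theta(\omega)\equiv g_v(\omega)+e_v(\omega)\pmod1,\qquad0\le e_v(\omega)\le\frac1{B-1}.
\]
On $[0,1)\times\T$ with Lebesgue measure, take $T(\omega,x)=(\omega,x+\theta(\omega))$ and $A=[0,1)\times[0,1/q)$. Then
\[
\mu(A\cap T^{-n}A)=\int_0^1\max\bigl(0,\ 1/q-\|n\theta(\omega)\|\bigr)\,d\omega .
\]
Let $n=|N(v)-N(w)|$ with $\operatorname{ag}_i(v,w)\le c$. The integrand is at most $1/q$ on the set $\{g_v=g_w\}$, which has measure at most $c$. Elsewhere it is at most $1/(B-1)$. This proves (i).

(ii) Fix $m$. For $x\in X$ define $F_x(v)=1_A(T^{N(v)}x)$ on $V_m$, and take Fourier coefficients with respect to the uniform probability measure. For a frequency $\xi\in V_m$, let $|\xi_i|$ be the number of nonzero entries in its $i$th row. Define the positive polynomial
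\[
P(u)=\sum_{\xi\in V_m}\Bigl(\int_X|\widehat{F_x}(\xi)|^2\,d\mu(x)\Bigr)\prod_{i=1}^ru_i^{|\xi_i|}.
\]
Parseval's identity gives $P(\one)=\alpha$. Cauchy--Schwarz gives $P(\zero)=\int(\E_vF_x(v))^2\,d\mu\ge\alpha^2$.

Given $y\in[0,1]^r$, form a \emph{$y$-random pair} $(v,w)$ as follows. Choose $v\in V_m$ uniformly and put $w=v+z$, where $z$ is independent of $v$ and has independent entries. The entry $z_{ij}$ is $0$ with probability $y_i$, and is otherwise uniform among the nonzero residues. Every nontrivial character of $\Z/q\Z$ has expectation $(qy_i-1)/(q-1)$ at $z_{ij}$. Hence
\begin{equation}\label{noise}
P(u(y))=\int_X\E\,F_x(v)F_x(w)\,d\mu(x)=\E\,\mu\bigl(A\cap T^{-|N(v)-N(w)|}A\bigr)\ge0 .
\end{equation}
If $y_i\le a$, then Chebyshev's inequality gives $\operatorname{ag}_i(v,w)\le c$ except with probability at most $1/(4m(c-a)^2)$. So \eqref{noise} is at most $\beta$ once $m$ is large, uniformly in such $y$.
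\end{proof}

\begin{proof}[Proof of the left-hand inequality in Theorem \ref{main}]
Apply Lemma \ref{sets} with $q=2$, $a=\frac12-3\eps$ and $b=\frac12-2\eps$. By (i), $\eta(R_i)\ge\eps$ for all $i$.

Let $0<\delta<\eta(R)$. Then (ii) applies to some set $A$ with $\beta=\alpha^2-\delta>0$. Here $u_i=2y_i-1$, so $P-\beta\le0$ on $K_r(6\eps)$. The polynomial $P-\beta$ has constant term at least $\delta$, so it is positive, and its value at $\one$ is at most $1$. Proposition \ref{lower} gives $\log(1/\delta)\ge\pi^{-2}c_r(L-\log6)^2$. Let $\delta\uparrow\eta(R)$ and use $\Delta_r(\eps)\le\eta(R)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{graphs}]
Put $\eps=1/(k-1)$. Two vertices of a strong product are distinct and nonadjacent exactly when this holds in some coordinate. Pull back to the product the Gram matrices witnessing $\vartheta'(G_i)\le k$, and apply the polynomial of Proposition \ref{upper} to them entrywise. The result is positive semidefinite, has diagonal entries $P(\one)\ge1$, and is at most $-1$ at distinct nonadjacent pairs. So $S_r(k)\le1+P(\one)\le2P(\one)$, which gives the upper bound.

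For the lower bound, let $G$ be the graph on $(\Z/2\Z)^m$ in which distinct vertices are nonadjacent exactly when they agree in a proportion at most $(1-\eps)/2$ of their coordinates. The vectors $m^{-1/2}((-1)^{v_j})_j$ show that $\vartheta'(G)\le k$. Write $S=S_r(k)$. There are therefore unit vectors $F(v)$, indexed by the vertex set $V_m$ of $G^{\boxtimes r}$, with inner product at most $-1/(S-1)$ at distinct nonadjacent pairs.

Put $P(u)=\sum_\xi\|\widehat F(\xi)\|^2\prod_iu_i^{|\xi_i|}$, so that $P(\one)=1$. As in \eqref{noise}, $P(u(y))=\E\langle F(v),F(w)\rangle$ for a $y$-random pair. Fix $0<\delta<1/(S-1)$. For large $m$, Chebyshev's inequality gives $P\le-\delta$ on $K_r(2\eps)$. Proposition \ref{lower}, applied to $P+\delta$, gives
\[
\log(1+1/\delta)\ge\pi^{-2}c_r\log^2\frac1{2\eps}.
\]
Let $\delta\uparrow1/(S-1)$.
\end{proof}

\section{Proof of Theorem \ref{snice}}\label{s:snice}

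\subsection*{The positive statement}
This is Forrest's product argument. Suppose that no $R_i$ is $(r(s-1)+1)$-nice. Then there are $t'>r(s-1)+1$ and sets $A_i$ of measure $\alpha_i\in(0,1)$ with $\mu_i(A_i\cap T_i^{-n}A_i)\le\alpha_i^{t'}$ for $n\in R_i$. Cartesian powers preserve this property, so we may arrange that $\alpha_i=e^{-M+O(1)}$ with $M$ arbitrarily large.

In the product system, $A=A_1\times\dots\times A_r$ has measure $e^{-rM+O(1)}$, and
\[
\mu(A\cap T^{-n}A)\le e^{-(t'+r-1)M+O(1)}\qquad\bigl(n\in\textstyle\bigcup R_i\bigr).
\]
Since $t'+r-1>rs$, the union is not $s$-nice.

\subsection*{Sharpness}
We use the following case of the two-constants theorem.

\begin{lemma}\label{slit}
Let $0<\theta<1/4$, $0<\gamma\le1$ and $\rho>0$. Suppose that a polynomial $f$ satisfies $|f|\le1$ on $\{|z|\le\rho\}$ and $|f|\le\gamma$ on $[0,\rho]$. Then $|f|\le\gamma^{1-2\sqrt\theta}$ on $\{|z|\le\theta\rho\}$.
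\end{lemma}

\begin{proof}
On the upper half of the unit disc, $H(\zeta)=\frac2\pi\arg\frac{1+\zeta}{1-\zeta}$ is bounded and harmonic. It equals $0$ on the open diameter and $1$ on the open semicircle, and $H(\zeta)\le\frac4\pi\arctan|\zeta|\le2|\zeta|$. The maximum principle gives $\log|f(\rho\zeta^2)|\le(1-H(\zeta))\log\gamma$. Every $z$ with $|z|\le\theta\rho$ equals $\rho\zeta^2$ for some $\zeta$ with $\operatorname{Im}\zeta\ge0$ and $|\zeta|\le\sqrt\theta$.
\end{proof}

Since $s>2$, we may increase $t$ and assume that $r+1\le t<r(s-1)+1$. Choose $\theta\in(0,1/4)$ so small that $\nu=(1-2\sqrt\theta)^r$ satisfies $\nu r/(t-1)>1/(s-1)$. For an integer $q\ge4$ put
\[
a=\frac{q^{1-t}}4,\qquad b=2a,\qquad\rho=\frac\theta2(2a)^{1/r},\qquad\kappa=\frac{\log(q/2)}{\log(1/(2\rho))} .
\]
Since $t\ge r+1$, we have $\rho<1/q<1/2$. Thus $0<\kappa<1$ and $1/q=\rho^\kappa(1/2)^{1-\kappa}$. As $q\to\infty$ we have $\kappa\to r/(t-1)$. Fix $q$ with $\kappa\nu\ge1/(s-1)$, and take the sets of Lemma \ref{sets}. Since $b/q<q^{-t}$, no $R_i$ is $t$-nice.

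To show that $R$ is $s$-nice, take any $A$ of measure $\alpha>0$, and let $\beta$ and $P$ be as in Lemma \ref{sets}(ii). Put $Z(y)=P(u(y))/\alpha$ and $\gamma=\min(1,\beta/\alpha)$. Let
\[
M(\rho_1,\dots,\rho_r)=\max\{|Z(y)|:\ y\in\mathbb C^r,\ |y_i|\le\rho_i\text{ for all }i\}.
\]
By Hadamard's three circles theorem for polydiscs, $\log M$ is a convex function of $(\log\rho_1,\dots,\log\rho_r)$.

If $|y_i|\le1/2$, then $|(qy_i-1)/(q-1)|\le1$, because $q\ge4$. Since $P$ is positive and $P(\one)=\alpha$, this gives $M(\frac12,\dots,\frac12)\le1$. Moreover $|Z|\le\gamma$ on $[0,a]\times[0,\frac12]^{r-1}$. Applying Lemma \ref{slit} to each variable in turn, we get
\[
M(\theta a,\theta/2,\dots,\theta/2)\le\gamma^\nu .
\]
The same bound holds with $\theta a$ in any position. Averaging the logarithms of these $r$ vectors of radii gives $M(\rho,\dots,\rho)\le\gamma^\nu$. A second use of convexity gives
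\[
\alpha\le Z(\tfrac1q,\dots,\tfrac1q)\le M(\rho,\dots,\rho)^\kappa\,M(\tfrac12,\dots,\tfrac12)^{1-\kappa}\le\gamma^{\kappa\nu}\le\gamma^{1/(s-1)} .
\]
Hence $\beta\ge\alpha^s$. This holds for every $\beta>\sup_{n\in R}\mu(A\cap T^{-n}A)$, so $R$ is $s$-nice. The last sentence of the theorem follows by taking $t=s$. \qed

\section{Proof of Theorem \ref{multi}}\label{s:multi}

We use two published results. The first is Borell's reverse hypercontractive inequality \cite{Bor}, in the two-function form of \cite{MORSS}.

\smallskip
\noindent\textbf{(RH)} Let $0<\gamma<1$. Let $v$ be uniform in $\{0,1\}^m$, and obtain $w$ by flipping each coordinate independently with probability $\gamma/2$. Then $\E f(v)g(w)\ge\|f\|_\gamma\|g\|_\gamma$ for all $f,g\ge0$, where $\|f\|_\gamma=(\E f^\gamma)^{1/\gamma}$.
\smallskip

Replacing $w$ by its complement shows that the same holds for flip probability $1-\gamma/2$.

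The second is the theorem of Frantzikinakis and Kra \cite{FK} on an ergodic invertible system $(Y,\nu,S)$. Let $\mathcal K$ be its rational Kronecker factor, generated by the functions invariant under some power of $S$. For bounded $f_l$ and linearly independent integer polynomials $p_l$ with zero constant terms, the $L^2$ limit of $\frac1N\sum_{n\le N}\prod_lS^{p_l(n)}f_l$ exists and is unchanged when each $f_l$ is replaced by $\E(f_l|\mathcal K)$.

Apply this to the polynomials $p_l(d!\,n)$, whose values are multiples of $d!$. The conditional expectation of $f_l$ on the $S^{d!}$-invariant sets tends to $\E(f_l|\mathcal K)$ in $L^2$ as $d\to\infty$. Therefore
\begin{equation}\label{fk}
\lim_{d\to\infty}\lim_{N\to\infty}\frac1N\sum_{n\le N}\int f_0\prod_{l=1}^kS^{p_l(d!\,n)}f_l\,d\nu=\int\prod_{l=0}^k\E(f_l|\mathcal K)\,d\nu .
\end{equation}

Fix $r=2^{k+3}$ and $\sigma=1/r$. For $m\ge1$, define a random pair $(v,w)$ in $V=\{0,1\}^{r\times m}$ as follows. Choose $i\in\{1,\dots,r\}$ uniformly, and take a $y$-random pair, as in Section \ref{s:sets}, with $y_i=\sigma$ and $y_j=1/2$ for $j\ne i$.

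\subsection*{Step 1: an inequality on $V$}
We claim that
\begin{equation}\label{cube}
\E\,F(v)^kF(w)\ge(\E F)^{k+1}\qquad\text{for all }F\colon V\to[0,\infty).
\end{equation}
By continuity we may assume $F>0$. Put $G=F^{(k+1)/2}$ and $\gamma=2\sigma$, and let $G_i$ be the conditional expectation of $G$ given the $i$th row. The law of $(v,w)$ is symmetric. Given $i$, the rows of $w$ other than the $i$th are uniform and independent of $v$. So (RH) and two uses of the AM--GM inequality give
\[
\E\,F(v)^kF(w)\ge\E\,G(v)G(w)\ge\frac1r\sum_i\|G_i\|_\gamma^2\ge\prod_i\|G_i\|_\gamma^{2/r}.
\]

We bound the product by the H\"older argument behind the adjoint Brascamp--Lieb inequalities of \cite{BT}. Put $c=(1-\gamma)/r$ and $\gamma'=\gamma/(\gamma+c)$, so that $c\gamma'/(1-\gamma')=\gamma$. H\"older's inequality gives
\[
\E\,G\prod_iG_i^{-c}\le\prod_i(\E\,GG_i^{-rc})^{1/r}=\prod_i(\E G_i^\gamma)^{1/r}.
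\]
By H\"older's inequality again and the independence of the $G_i$,
\[
\E G^{\gamma'}\le\Bigl(\E\,G\prod_iG_i^{-c}\Bigr)^{\gamma'}\Bigl(\E\prod_iG_i^\gamma\Bigr)^{1-\gamma'}
\le\prod_i(\E G_i^\gamma)^{\gamma'/r+1-\gamma'}=\prod_i\|G_i\|_\gamma^{\gamma'/r}.
\]
Finally, $1/\gamma'\le1+1/(r\gamma)=3/2\le(k+1)/2$. This is where we use $k\ge2$. Hence
\[
\prod_i\|G_i\|_\gamma^{2/r}\ge\|G\|_{\gamma'}^2\ge\|G\|_{2/(k+1)}^2=(\E F)^{k+1},
\]
which proves \eqref{cube}.

\subsection*{Step 2: finite sets that are almost $\mathbf p$-nice}
For measurable $\Theta=(\Theta_1,\dots,\Theta_r)\colon[0,1)\to\T^r$, put
\[
R_i(\Theta)=\Bigl\{n\in\N:\ \int_0^1\bigl(\tfrac12-\|p_1(n)\Theta_i(\omega)\|\bigr)\,d\omega<2\sigma\Bigr\},\qquad R(\Theta)=\bigcup_{i=1}^rR_i(\Theta).
\]
The integral equals $\mu(A\cap T^{-p_1(n)}A)$ for $T(\omega,x)=(\omega,x+\Theta_i(\omega))$ and $A=[0,1)\times[0,\frac12)$. Since $2\sigma<2^{-k-1}$, no $R_i(\Theta)$ is $\mathbf p$-nice.

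Call $\Theta$ \emph{$m$-generic} if $\Theta_i$ takes a constant value $\theta_{ij}$ on each $[\frac{j-1}m,\frac jm)$, and the numbers $1$ and $\theta_{ij}$ are linearly independent over $\mathbb Q$. Fix such a $\Theta$, an invertible system, and a set $A$. Write $I(n)=\mu(A\cap\bigcap_lT^{-p_l(n)}A)$. We claim that
\begin{equation}\label{almost}
\sup_{n\in R(\Theta)}I(n)\ge\mu(A)^{k+1}-r/m .
\end{equation}
By coding visits to $A$, we may take $X=\{0,1\}^\Z$ with the shift and $A=\{x:x_0=1\}$.

Let $S$ be the product of $T$ with the rotation by $\theta=(\theta_{ij})$ on $\T^{r\times m}$. For $v\in V$, let $C_v=v/2+[0,\sigma/2]^{r\times m}$ and $f_v=1_{A\times C_v}/\operatorname{vol}(C_v)$, so that $\int f_v=\mu(A)$. Then
\begin{equation}\label{weight}
\int f_v\cdot S^{p_1(n)}f_w\cdot\prod_{l=2}^kS^{p_l(n)}f_v=W_{v,w}(n)\,I(n),
\end{equation}
where
\[
W_{v,w}(n)=\operatorname{vol}(C_v)^{-k-1}\operatorname{vol}\Bigl(C_v\cap(C_w-p_1(n)\theta)\cap\bigcap_{l=2}^k(C_v-p_l(n)\theta)\Bigr).
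\]
By Weyl's theorem and the two independence assumptions, $(p_1(n)\theta,\dots,p_k(n)\theta)$ is equidistributed in $(\T^{r\times m})^k$ along the multiples of any $d!$. So $W_{v,w}$ has mean $1$ along these multiples.

If $W_{v,w}(n)\ne0$, then each entry of $p_1(n)\theta$ is within $\sigma/2$ of the corresponding entry of $(w-v)/2$. If also $\operatorname{ag}_i(v,w)\le2\sigma$, then the integral defining $R_i(\Theta)$ is at most $\sigma+\sigma/2$, so $n\in R_i(\Theta)$. By Chebyshev's inequality, our random pair satisfies $\min_i\operatorname{ag}_i(v,w)\le2\sigma$ except with probability at most $1/(m\sigma)=r/m$. Therefore
\[
\Lambda:=\lim_{d\to\infty}\lim_{N\to\infty}\frac1N\sum_{n\le N}\E\,W_{v,w}(d!\,n)\,I(d!\,n)\le\sup_{n\in R(\Theta)}I(n)+\frac rm .
\]

To see that these limits exist and to bound them below, decompose the product measure in \eqref{weight} into $S$-ergodic components $\nu$. Apply \eqref{fk}, and then apply \eqref{cube} pointwise to $F(v)=\E_\nu(f_v|\mathcal K)$. The contribution of $\nu$ is
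\[
\int\E\,F(v)^kF(w)\,d\nu\ge\int\bigl(\E_vF(v)\bigr)^{k+1}d\nu\ge\Bigl(\E_v\int f_v\,d\nu\Bigr)^{k+1}.
\]
Integrating over the components, by dominated convergence and Jensen's inequality, gives $\Lambda\ge\mu(A)^{k+1}$. This proves \eqref{almost}.

The shift-invariant probability measures on $\{0,1\}^\Z$ form a weak$^*$ compact set. By \eqref{almost}, it is covered by the open sets $\{\mu:I(n)>\mu(A)^{k+1}-2r/m\}$ with $n\in R(\Theta)$. So there is a finite set $E\subseteq R(\Theta)$ such that
\begin{equation}\label{finite}
\max_{n\in E}I(n)>\mu(A)^{k+1}-2r/m\qquad\text{for every invertible system and every }A .
\end{equation}

\subsection*{Step 3: passing to a limit}
The measurable maps $[0,1)\to\T^r$ form a complete space in the uniform metric. For a finite set $E$, the condition $E\subseteq R(\Theta)$ is open in $\Theta$. Also, every $2^j$-generic map is a uniform limit of $2^{j+1}$-generic maps.

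We can therefore choose inductively nested closed balls $\mathcal B_j$, with $2^j$-generic centres and positive radii tending to $0$, and finite sets $E_j$, with two properties: $E_j$ satisfies \eqref{finite} with $m=2^j$, and $E_j\subseteq R(\Theta)$ for all $\Theta\in\mathcal B_j$.

Let $\Theta$ lie in every $\mathcal B_j$. Then $R(\Theta)$ contains every $E_j$, so it is $\mathbf p$-nice. Let $i$ be least such that $R_1(\Theta)\cup\dots\cup R_i(\Theta)$ is $\mathbf p$-nice. This set is the union of $\bigcup_{j<i}R_j(\Theta)$ and $R_i(\Theta)$, and neither of these is $\mathbf p$-nice. \qed

\begin{thebibliography}{99}

\bibitem{Bal} P. Balister, B. Bollob\'as, M. Campos, S. Griffiths, E. Hurley, R. Morris, J. Sahasrabudhe and M. Tiba, \emph{Upper bounds for multicolour Ramsey numbers}, arXiv:2410.17197.

\bibitem{BRS} R. Beigel, N. Reingold and D. Spielman, \emph{PP is closed under intersection}, J. Comput. System Sci. 50 (1995).

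\bibitem{BT} J. Bennett and T. Tao, \emph{Adjoint Brascamp--Lieb inequalities}, Proc. London Math. Soc. 129 (2024).

\bibitem{Ber} V. Bergelson, \emph{A density statement generalizing Schur's theorem}, J. Combin. Theory Ser. A 43 (1986).

\bibitem{Bor} C. Borell, \emph{Positivity improving operators and hypercontractivity}, Math. Z. 180 (1982).

\bibitem{Cha} J. Chapman, \emph{Sets of nice recurrence are partition regular}, arXiv:2608.20004.

\bibitem{Far} S. Farhangi, \emph{Sharp $s$-nice recurrence without the van der Corput property}, arXiv:2611.28496.

\bibitem{FR} S. Farhangi and S. Rodr\'iguez Mart\'in, \emph{Solutions to 6 problems in recurrence and Van der Corput sets}, arXiv:2609.07506.

\bibitem{For} A. H. Forrest, \emph{Recurrence in dynamical systems: a combinatorial approach}, Ph.D. thesis, The Ohio State University, 1990.

\bibitem{FK} N. Frantzikinakis and B. Kra, \emph{Ergodic averages for independent polynomials and applications}, J. London Math. Soc. 74 (2006); arXiv:math/0412177.

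\bibitem{Kri} I. K\v r\'i\v z, \emph{Large independent sets in shift-invariant graphs: solution of Bergelson's problem}, Graphs Combin. 3 (1987).

\bibitem{MORSS} E. Mossel, R. O'Donnell, O. Regev, J. Steif and B. Sudakov, \emph{Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality}, Israel J. Math. 154 (2006).

\bibitem{NT} I. Narang and Y. Tang, \emph{Schrijver number quasi-tensorization and multicolor Ramsey bounds via robust OR polynomials}, arXiv:2607.25023.

\bibitem{New} D. J. Newman, \emph{Rational approximation to $|x|$}, Michigan Math. J. 11 (1964).

\bibitem{She} A. A. Sherstov, \emph{The intersection of two halfspaces has high threshold degree}, SIAM J. Comput. 42 (2013).

\end{thebibliography}
\end{document}
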